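\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\br}{\bar\rho}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\aav}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Time periodic gas flow in a ball and in closed ducts]
{Existence of a time periodic solution for the compressible Euler equations with a large outer force in a ball and in closed ducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
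We consider isentropic gas driven by a time periodic outer force, either in a closed duct of variable cross section or, with spherical symmetry, in a ball of any dimension including its centre. We prove that a time periodic entropy solution exists for every adiabatic exponent $\gamma>1$, every period, every total mass $\br$ and every bounded force $F$. Its energy per unit mass is at most $C(\br^{\gamma-1}+\|F\|_{L^\infty})$, and this bound is optimal up to the constant. Tsuge obtained time periodic solutions for a straight tube, a small force and $\gamma\le5/3$.

The main task is to show that shock waves dissipate more energy than a large force supplies, although the geometric terms are as strong as the convection and are singular at the centre. If this failed, a scaling limit would be a free flow of particles along straight lines. We show that such a flow consists of centred fans and has a single velocity at almost every point. These properties are incompatible with the balance of energy at the centre.
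\end{abstract}

\maketitle

\section{Introduction}
An inviscid gas in a closed vessel can lose the mechanical energy supplied by a periodic force only through shock waves. We ask whether this loss allows a periodic motion, however large the force is, when the vessel focuses the waves. The equations are
\begin{equation}\label{euler}
\begin{cases}
(A\rho)_t+(Am)_x=0,\\[2pt]
\displaystyle (Am)_t+\Bigl(A\Bigl(\frac{m^2}{\rho}+p(\rho)\Bigr)\Bigr)_x=A'p(\rho)+A\rho F(x,t),
\end{cases}\quad x\in(0,1),
\end{equation}
with the boundary condition
\begin{equation}\label{bc}
Am|_{x=0}=Am|_{x=1}=0 .
\end{equation}
Here $\rho$ is the density, $m=\rho v$ the momentum, and $p=\rho^\gamma/\gamma$ the pressure, with $\gamma>1$. We write $u=(\rho,m)$ and put $v=0$ in the vacuum. The cross section $A(x)$ is positive and locally Lipschitz on $(0,1]$, and for some $L\ge1$
\begin{equation}\label{A}
A(1)=1,\qquad -L\le b(x):=\frac{A'(x)}{A(x)}\le \frac Lx\quad\text{a.e.}
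\end{equation}
In particular $x^L\le A\le e^L$. We call $A$ \emph{regular} if $b$ is bounded. Up to a constant factor, every positive Lipschitz function on $[0,1]$ is a regular cross section. The choice $A=x^{n-1}$, $n\ge2$, is not regular. It describes spherically symmetric flow in the unit ball of $\R^n$.

We recall earlier work. Time periodic solutions were found by Matsumura and Nishida \cite{MN} for a viscous gas and by Takeno \cite{Ta} for a scalar conservation law. For \eqref{euler} with $A\equiv1$ the problem was studied by Tsuge \cite{T1,T2}. The paper \cite{T2} is our starting point. It treats \eqref{bc} for $1<\gamma\le5/3$ and $F\in C^1$ with $\|F\|_{L^\infty}$ small, by means of an invariant region whose bounds contain primitives of the mass and the energy. The same idea gives decay estimates without force \cite{T3,LST}. For variable cross sections, time periodic flows have been constructed near steady flows through open nozzles and annuli \cite{ZQY,QWYZ,YZ}. The initial value problem with large data was studied in \cite{CG,LW,CP,S}. The finite energy theory of \cite{LW,CP,S} includes the centre, but its bounds rest on the initial energy, which is unknown in a periodic problem.

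Our aim is to treat every cross section \eqref{A} and every bounded force. There are two obstacles.
\begin{itemize}
\item[(P1)] The geometric source is quadratic in the Riemann invariants and has no sign. It is not a small perturbation at any amplitude.
\item[(P2)] The energy must be bounded a priori, with no smallness to help. At the centre, the geometric term produces entropies other than the mass and the energy at leading order.
\end{itemize}
For (P1) we develop Tsuge's idea into a pointwise bound in terms of the energy and the enclosed mass. Our main contribution is the solution of (P2).

We need some notation.
\begin{definition}
With $\theta=(\gamma-1)/2$, we set
\[
c=\rho^\theta,\quad \sigma=c/\theta,\quad w=v+\sigma,\quad z=v-\sigma,\quad W=\max\{w,-z\}=|v|+\sigma .
\]
Let $\av{\cdot}$ be the average over $s\in(-1,1)$ for the probability density proportional to $(1-s^2)^{\frac{3-\gamma}{2(\gamma-1)}}$. Inside the brackets, $\xi$ stands for $v+\sigma s$. For $\psi\in C^2(\R)$ we set
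\[
\eta^\psi=\rho\av{\psi(\xi)},\quad q^\psi=\rho\av{(v+cs)\psi(\xi)},\quad S^\psi=\rho c\av{s(\psi(\xi)-v\psi'(\xi))}.
\]
\end{definition}
The pairs $(\eta^\psi,q^\psi)$ are the weak entropy pairs, and $\eta^\psi$ is convex in $u$ when $\psi$ is convex \cite{LPT}. We have $\av{s^2}=\theta/\gamma$. The entropy inequality for \eqref{euler} is
\begin{equation}\label{ent}
D^\psi:=A'S^\psi+A\rho F\av{\psi'(\xi)}-(A\eta^\psi)_t-(Aq^\psi)_x\ge0 .
\end{equation}
The choices $\psi=\pm1,\pm\xi$ give \eqref{euler}. The choice $\psi_*=\xi^2/2$ gives $S^{\psi_*}=0$ and the energy
$\eta_*=\frac12\rho v^2+\frac{\rho^\gamma}{\gamma(\gamma-1)}$, whose flux we denote by $q_*$. The enclosed mass, the total mass and the total energy are
\[
y(x,t)=\int_0^xA\rho\,dx',\qquad \br=y(1,t),\qquad E(t)=\int_0^1A\eta_*\,dx .
\]

\begin{definition}\label{def:sol}
Let $I$ be an open interval. For Lipschitz $\varphi$ with compact support in $[0,1]\times I$, put
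\[
\mathcal D_\psi(\varphi)=\int_I\!\int_0^1\bigl\{A\eta^\psi\varphi_t+Aq^\psi\varphi_x+\bigl(A'S^\psi+A\rho F\av{\psi'}\bigr)\varphi\bigr\}dxdt .
\]
A function $u$ with $\rho\ge0$ and $A\rho(1+W^3)\in L^1_{\rm loc}([0,1]\times I)$ is an \emph{entropy weak solution} of \eqref{euler}--\eqref{bc} if
\begin{itemize}
\item[(i)] $\mathcal D_1(\varphi)=0$ for all $\varphi$, and $\mathcal D_\xi(\varphi)=0$ for all $\varphi$ vanishing at $x=0,1$;
\item[(ii)] $\mathcal D_{\psi_*}(\varphi)\ge0$ for all $\varphi\ge0$;
\item[(iii)] \eqref{ent} holds in $(0,1)\times I$ for all convex $\psi\in C^2$ with $\psi''$ bounded.
\end{itemize}
\end{definition}

\begin{definition}
Let $A$ be regular. Extend $A,\rho$ evenly and $v,F$ oddly to $2$-periodic functions of $x$. We call $u$ a \emph{bounded solution} if $W,F\in L^\infty$ and \eqref{ent} holds in $\R\times I$ for all convex $\psi\in C^2$.
\end{definition}
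For a bounded solution, even test functions show that $\mathcal D_\psi(\varphi)\ge0$ for all $\varphi\ge0$ and all even convex $\psi$. Hence it is an entropy weak solution.

Our first theorem is an a priori estimate. It allows the force to contain a friction: we assume that, for a constant $\Gamma\ge0$,
\begin{equation}\label{F}
|F|\le\Gamma+Lc|v|,\qquad vF\le\Gamma|v| .
\end{equation}
This holds in particular with $\Gamma=\|F\|_{L^\infty}$.

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $\gamma$ and $L$, with the following property. Let $A$ be regular and satisfy \eqref{A}. Let $u$ be any bounded solution on $I=(0,T_0)$, $T_0\le\infty$, with mass $\br>0$ and a force satisfying \eqref{F}. Put $M(t)=C(\br^\theta+\sqrt\Gamma+1/t)$. Then, almost everywhere,
\begin{equation}\label{main}
E(t)\le\br M(t)^2,\qquad W(x,t)\le M(t)\sqrt{\br/y(x,t)} .
\end{equation}
If moreover $|b|\le L$, then $W(x,t)\le M(t)$.
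\end{theorem}

The constant in \eqref{main} stays fixed when the duct closes up at $x=0$. This leads to our principal result.

\begin{theorem}\label{thm:periodic}
Let $\gamma>1$, $T>0$, $\br>0$, and let $A$ satisfy \eqref{A}. For every $F\in L^\infty((0,1)\times\R)$ of period $T$ in $t$, the problem \eqref{euler}--\eqref{bc} has a $T$-periodic entropy weak solution with mass $\br$. It satisfies
\begin{equation}\label{per}
E(t)\le\br M^2,\qquad W\le M\sqrt{\br/y},\qquad M=C(\gamma,L)\bigl(\br^\theta+\|F\|_{L^\infty}^{1/2}\bigr).
\end{equation}
If $A$ is regular and $L\ge\|b\|_{L^\infty}$, it is a bounded solution and $W\le M$.
\end{theorem}

\begin{remark}
Let $A=x^{n-1}$, $n\ge2$. Then $\rho(|\mathbf x|,t)$ and $v(|\mathbf x|,t)\mathbf x/|\mathbf x|$ form a time periodic weak solution of the $n$-dimensional Euler equations in the unit ball, with an impermeable wall and the force $F\mathbf x/|\mathbf x|$. It satisfies the local energy inequality. The test functions need not be radial or vanish at the centre. Indeed, one inserts in Definition \ref{def:sol} the spherical mean of a scalar test function, or of the radial component of a vector one; compare \cite{S}.
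\end{remark}

\begin{remark}\label{rem:sharp}
The size of $M$ is optimal. For all $\br,\Gamma>0$ there is a periodic force with $\|F\|_{L^\infty}=\Gamma$ for which every periodic solution of mass $\br$ has
$\esssup E\ge\br(\br^\theta+\sqrt\Gamma)^2/C(\gamma,L)$. We prove this in Appendix B.
\end{remark}

\subsection{Outline of the proof (formal argument)}
This subsection is only a guide to the proofs. A smooth solution satisfies
\[
w_t+\lambda_2w_x=F-bcv,\qquad\lambda_2=v+c .
\]
Along a $2$-characteristic, $x$ changes at the rate $\lambda_2$ and $y$ at the rate $A\rho c$. Up to the work of the force, the primitive of the energy grows at a rate comparable to $A\rho cW^2$. From these quantities we build a barrier which grows faster than $w$ can. It gives $W^2\le CE/y$ when $E$ is large.

Suppose next that the energy is very large and does not decrease. We rescale the velocities to order one. The mass, the force and the dissipation per unit mass then tend to zero. Away from $x=0$ the pressure disappears, and the velocity distribution converges to a measure on straight lines in the $(x,t)$-plane. However, two lines can cross only through a collision in which the gas becomes dense. This has two consequences.
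\begin{itemize}
\item[(a)] The lines form fans, centred at the collision points, with absolutely continuous velocity distributions.
\item[(b)] At almost every point there is at most one velocity.
\end{itemize}
By (a) and (b), particles reach $x=0$ and leave it at disjoint sets of times. But energy cannot be stored at $x=0$. Hence no particle moves, which is a contradiction. Of what happens at the centre, this argument uses only the balance of energy.

Section 2 constructs periodic solutions of a problem with an artificial friction. Section 3 contains the pointwise bound and two flux estimates. Theorems \ref{thm:main} and \ref{thm:periodic} are proved in Sections 4 and 5.

\section{Construction of Approximate Solutions}
We use the compactness theorem of DiPerna \cite{D}, in the form proved for all $\gamma>1$ in \cite{LPT,LPS}.

\begin{theorem}\label{thm:cc}
Let $u_k$ be functions on an open set of $\R^2$ with $\rho_k\ge0$ and $W_k$ uniformly bounded. If $\eta^\psi(u_k)_t+q^\psi(u_k)_x$ is precompact in $H^{-1}_{\rm loc}$ for each $\psi\in C^2$, then a subsequence of $u_k$ converges almost everywhere.
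\end{theorem}
By Murat's lemma \cite{M}, the precompactness holds if this expression is the sum of a locally bounded sequence of measures and a sequence tending to $0$ in $H^{-1}_{\rm loc}$.

In this section $A$ is regular, $|b|\le L$, and $F$ is $T$-periodic with $\Gamma=\|F\|_{L^\infty}$. Fix an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. For $R>0$ put
\begin{equation}\label{FR}
F_R=\vartheta F-(1-\vartheta)Lcv,\qquad\vartheta=\chi(w/R)\chi(z/R).
\end{equation}
This force satisfies \eqref{F} for every $R$.

\begin{proposition}\label{pro:approx}
For all large $R$ there is a $T$-periodic bounded solution with mass $\br$ and force $F_R$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Mollify the extensions of $\log A$ and $F$, keeping their symmetries and periods. This gives $A_\varepsilon$, $b_\varepsilon=A_\varepsilon'/A_\varepsilon$ and $F_\varepsilon$, with $|b_\varepsilon|\le L$ and $|F_\varepsilon|\le\Gamma$. Let $G$ be \eqref{FR} with $F_\varepsilon$ in place of $F$. With $f(u)=(m,\rho v^2+p)$, consider on $\R/2\mathbf Z$
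\begin{equation}\label{visc}
u_t+f(u)_x=-b_\varepsilon vu+(0,\rho G)+\varepsilon(u_{xx}+b_\varepsilon u_x).
\end{equation}
Let $\mathcal K$ be the set of continuous data with $\rho>0$ even, $m$ odd, $W\le R$ and $\int_0^1A_\varepsilon\rho\,dx=\br$. It is convex, because $W\le R$ means $|m|+\rho^{1+\theta}/\theta\le R\rho$. For large $R$ it contains a constant state.

Data in $\mathcal K$ have a unique local solution. It is smooth for $t>0$ and keeps the symmetry and the mass. It satisfies
\[
w_t+\lambda_2w_x=G-b_\varepsilon cv+\varepsilon\Bigl(w_{xx}+\Bigl(b_\varepsilon+\frac{2\rho_x}\rho\Bigr)w_x-(\theta+1)\rho^{\theta-2}\rho_x^2\Bigr).
\]
By symmetry $\max_xw=\max_xW$, so $v\ge0$ at a spatial maximum of $w$. If $w\ge R$ there, then $\vartheta=0$ and $w_t\le-(L+b_\varepsilon)cv\le0$. Hence $W\le R$ persists.

The function $n=A_\varepsilon\rho$ solves $n_t+((v+\varepsilon b_\varepsilon)n)_x=\varepsilon n_{xx}$. For $t\le T$, the fundamental solution of this equation has a Gaussian lower bound whose constants depend only on $\varepsilon$, $T$ and the bound of the drift \cite{Ar}. Since the mass is fixed, $\rho(x,t)\ge\delta(t)$, where $\delta$ is positive and continuous on $(0,T]$ and does not depend on the data in $\mathcal K$. Thus the solution exists up to time $T$.

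The nonlinear terms of \eqref{visc} are Lipschitz in $u$ on $\{W\le R\}$. By Duhamel's formula, $u(0)\mapsto u(T)$ is continuous and compact for the uniform norm. For small $\delta_0\in(0,\delta(T)]$ it maps the nonempty closed convex set $\mathcal K\cap\{\rho\ge\delta_0\}$ into itself. Schauder's theorem gives a $T$-periodic solution $u_\varepsilon$.

\emph{Step 2.} Dropping the index $\varepsilon$ on $u$ and $A$, we have
\begin{equation}\label{viscent}
(A\eta^\psi)_t+(Aq^\psi)_x=A'S^\psi+A\rho G\av{\psi'}+\varepsilon(A\eta^\psi_x)_x-\varepsilon A\nabla^2\eta^\psi(u_x,u_x).
\end{equation}
Integrating over a period cell with $\psi=\psi_*$, we obtain
\[
\varepsilon\iint\nabla^2\eta_*(u_x,u_x)=\varepsilon\iint(\rho^{\gamma-2}\rho_x^2+\rho v_x^2)=O(1).
\]
For any $\psi\in C^2$, the functions $C\psi_*\pm\psi$ are convex on $[-R,R]$ for large $C$. So the last term of \eqref{viscent} is bounded in $L^1$. Multiplying the mass equation by $\rho$ gives
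\[
\varepsilon\iint A\rho_x^2=-\frac12\iint\rho^2(Av)_x=O(\varepsilon^{-1/2}).
\]
Since $|\eta^\psi_x|\le C(|\rho_x|+\rho|v_x|)$, it follows that $\varepsilon\eta_x^\psi\to0$ in $L^2$. By Theorem \ref{thm:cc}, a subsequence of $u_\varepsilon$ converges almost everywhere. Each nonlinear quantity in \eqref{ent} is $\rho$ times a bounded factor, so the vacuum causes no difficulty, and \eqref{viscent} yields \eqref{ent} with the force $F_R$.
\end{proof}

\section{The $L^\infty$ estimate of the approximate solutions}
For $U>0$, bounded solutions and \eqref{F} are preserved by the scaling
\begin{equation}\label{scale}
(v,c)\to(v,c)/U,\qquad t\to Ut,\qquad(F,\Gamma)\to(F,\Gamma)/U^2 .
\end{equation}
It divides both $\br^\theta$ and $\sqrt{E/\br}$ by $U$. In this section $u$ is as in Theorem \ref{thm:main}, and we assume in addition that
\begin{equation}\label{norm}
E(t)\le\br\quad\text{on }I,\qquad\Gamma\le1 .
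\end{equation}
Constants $C$ depend only on $\gamma$ and $L$.

Let $D=D^{\psi_*}\ge0$ be the energy dissipation. By \eqref{F} and \eqref{norm}, $\int_0^2A(mF)_+dx\le3\Gamma\br$. Using also \eqref{ent} for $\|\psi''\|_{L^\infty}\psi_*\pm\psi$, we get, for $0\le\zeta\in C^1_c(I)$,
\begin{equation}\label{D}
|D^\psi|\le\|\psi''\|_{L^\infty}D,\qquad\int_{[0,2)\times I}\zeta\,dD\le\int_I(2\zeta'E+3\Gamma\br\zeta)\,dt .
\end{equation}

We shall let $\psi$ depend on $(x,t)$. Put $R=\|W\|_{L^\infty}$. Let $\Psi(x,t,\xi)$ be smooth for $|\xi|\le R$, convex in $\xi$ and compactly supported in $(x,t)$. Then
\begin{equation}\label{var}
\iint A\rho\av{\Psi_t+(v+cs)\Psi_x+F\Psi_\xi+bcs(\Psi-v\Psi_\xi)}dxdt\ge0 .
\end{equation}
Indeed, $\Psi$ is affine in $\xi$ up to the term $\int_{-R}^R(\xi-a)_+\Psi_{\xi\xi}(x,t,a)\,da$. By approximation, \eqref{ent} holds for $\psi=(\xi-a)_+$. We test it with $\Psi_{\xi\xi}(\cdot,\cdot,a)\ge0$ and integrate in $a$.

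\begin{theorem}\label{thm:bound}
Under \eqref{norm}, $W\le C(1+1/t)\sqrt{\br/y}$ almost everywhere.
\end{theorem}

\begin{proof}
Since $-z(x,t)=w(2-x,t)$, it suffices to bound $w$ on $(0,2)\times I$.

\emph{Step 1. The barrier.} Extend $y$, $V(x)=\int_0^xA$ and $d(x)=x$ from $(0,1)$ evenly about $x=1$, and put $\iota=\sgn(1-x)$. By \eqref{euler} and \eqref{A},
\[
y_x=\iota A\rho,\quad y_t=-\iota Am,\quad V_x=\iota A,\quad V\le e^LdA,\quad|b|\le L/d .
\]
Define
\[
H=\frac{y^{\gamma/2}}{V^\theta\sqrt{\br}},\qquad\mathcal E=-\frac1{\br}\int_x^2A\eta_*\,dx',\qquad\Theta=x+\mathcal E+\iota\,(H|_{x=1}-H).
\]
H\"older's inequality and \eqref{norm} give $H^2\le\gamma(\gamma-1)$, so $|\Theta|\le2+\gamma$. The value $H|_{x=1}$ does not depend on $t$, and $\Theta$ has no jump at $x=1$.

For a test function $\phi\ge0$ on $(0,2)\times I$, test the energy inequality with $\int_0^x\phi\,dx'$, extended evenly about $x=2$. This gives
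\begin{equation}\label{Et}
\mathcal E_t\ge-Aq_*/\br-3
\end{equation}
in the sense of distributions. Let $\kappa=\frac12\min\{1,\theta\}$, define $\delta>0$ by $e^{4\delta(2+\gamma)}=1+\kappa$, and set
\[
\beta=e^B=\frac t{1+t}\sqrt{\frac y{\br}}\;e^{-\delta\Theta}.
\]
Let $B_0$ be the expression for $B_t$ with $\mathcal E_t$ replaced by the right side of \eqref{Et}. On $\{y>0\}$, the functions $B,B_x,B_0$ are locally bounded and $B_t\le B_0$. We compute
\begin{equation}\label{J}
\begin{split}
J:={}&B_0+\lambda_2B_x+\frac{F-bcv}w\\
={}&-\delta\Bigl\{\lambda_2+\frac{A(\lambda_2\eta_*-q_*)}{\br}+\theta\lambda_2\frac{AH}V\Bigr\}\\
&+\frac1{t(1+t)}+3\delta+(\iota+\delta\gamma H)\frac{A\rho c}{2y}+\frac{F-bcv}w .
\end{split}
\end{equation}

\emph{Step 2.} We claim that there is $N_0=N_0(\gamma,L)\ge2$ such that
\begin{equation}\label{claim}
\beta w\ge N_0\ \text{ and }\ -z\le(1+\kappa)w\quad\Longrightarrow\quad J\le-1 .
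\end{equation}
At such a point $W\le2w$ and $\lambda_2=\frac{1+\theta}2w+\frac{1-\theta}2z\ge\kappa w$. Moreover
\[
\lambda_2\eta_*-q_*=\tfrac12\rho c\av{(1-s)\xi^2}\ge\rho cW^2/C,
\]
because the bracket is a positive definite quadratic form in $(v,\sigma)$. So the braces in \eqref{J} are at least $Z/C$, where
\[
Z=w+A\rho cw^2/\br+Hw/d .
\]
From $w\ge\frac12N_0(1+1/t)\sqrt{\br/y}$ we get $1+1/t+A\rho c/y\le CZ/N_0$. Next, $|F-bcv|/w\le1+4Lc/d$. If $A\rho d\ge y$, then $c/d\le A\rho c/y$. Otherwise $\rho\le e^Ly/V$, and
\[
c\le C(y/V)^\theta=CH\sqrt{\br/y}\le CHw/N_0 .
\]
In both cases $c/d\le CZ/N_0$. Thus $J\le-(1/C-C/N_0)Z$. Since $Z\ge N_0/2$, \eqref{claim} holds for large $N_0$.

\emph{Step 3.} Fix $T_1<T_0$ and suppose that $N_*=\esssup_{t<T_1}\beta w>N_0$. Take $N\in(N_0,N_*)$ with $N_*/N\le\sqrt{1+\kappa}$, and put
\[
\Psi=\tfrac12(T_1-t)_+(\beta\xi-N)_+^2 .
\]
For $|\xi|\le R$, it vanishes outside a compact subset of $\{0<x<2,\ t\in I,\ y>0\}$ which does not depend on $N$. We apply \eqref{var} after mollifying $B$ near this set and smoothing $(\cdot)_+^2$. We use $B_t\le B_0$, drop the nonpositive term coming from $(T_1-t)_+$, and remove the regularization by dominated convergence. The result is
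\begin{gather}
0\le\iint A\rho\av{\xi\Psi_\xi\tilde J}dxdt,\label{touch}\\
\tilde J=B_0+(v+cs)B_x+\frac{F-bcsv}\xi+bcs\,\frac{\beta\xi-N}{2\beta\xi}.\notag
\end{gather}
Where $\Psi_\xi>0$, we have $N<\beta\xi\le\beta w\le N_*$. Hence $\xi\ge1$ and $c(1-s)=\theta(w-\xi)\le\theta R(N_*-N)$. Therefore $\tilde J=J+O(N_*-N)$, with a constant which depends on $u$ but not on $N$. At almost every such point we also have
\[
-z(x,t)=w(2-x,t)\le\frac{N_*}{\beta(2-x,t)}\le\frac{N_*}Ne^{2\delta(2+\gamma)}w(x,t)\le(1+\kappa)w(x,t).
\]
By \eqref{claim}, $\tilde J\le-1/2$ there if $N$ is close to $N_*$. The set $\{\beta w>N,\ t<T_1\}$ has positive measure, and $\rho>0$ on it. This contradicts \eqref{touch}. Hence $\beta w\le N_0$.
\end{proof}

The next estimates are uniform up to $x=0$. The entropy used for the second one comes from \cite{LPT}, and the sign of its geometric term was exploited in \cite{CP,S}.

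\begin{lemma}\label{lem:flux}
Assume \eqref{norm}. Let $0\le\zeta\in C_c^1(I)$ be supported in $t\ge1$. Then
\[
\int_I\!\int_0^1\zeta A^2\rho p\,dxdt\le C_\zeta\br^2,\qquad\esssup_{0<x<1}\int_I\zeta A\rho W^3dt\le C_\zeta\br,
\]
where $C_\zeta=C\int(\zeta+|\zeta'|)dt$.
\end{lemma}

\begin{proof}
By \eqref{F} and \eqref{norm}, $\int_0^1A\rho(1+W^2+|F|)dx\le C\br$. Put $\Pi(x)=\int\zeta A(\rho v^2+p)dt$. The momentum equation gives
\[
\Pi'=\int\zeta A'p\,dt+r,\qquad\|\Pi\|_{L^1}+\|r\|_{L^1}\le C_\zeta\br .
\]
By \eqref{A}, $(x\Pi)'\le(1+L)\Pi+|r|$, so $\Pi(1)\le C_\zeta\br$. Since $\Pi(0)\ge0$ and $|A'|\le A'+2LA$, we deduce
\begin{equation}\label{Pi}
\iint\zeta|A'|p\,dxdt+\sup\Pi\le C_\zeta\br .
\end{equation}
Testing the momentum equation with $\zeta(y-\br x)$ now gives
\[
\iint\zeta A^2\rho p=\br\int_0^1\Pi\,dx-\iint(y-\br x)(\zeta'Am+\zeta A'p+\zeta A\rho F)\le C_\zeta\br^2 .
\]

Next take $\psi=\xi|\xi|/2$, for which \eqref{D} holds by approximation. In $q^\psi/\rho=v\av\psi+c\av{s\psi}$, both terms are nonnegative and homogeneous of degree three in $(v,\sigma)$. The first is positive if $v\neq0$, and the second if $\sigma>0$. Hence $q^\psi$ is comparable to $\rho W^3$. Also $|q^\psi-v\eta^\psi|\le pW$. Since $\psi-v\psi'=\frac12(\sigma^2s^2-v^2)\sgn\xi$,
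\[
0\le S^\psi=\tfrac12\rho c\av{|s|(\sigma^2s^2-v^2)_+}\le Cq^\psi .
\]
Let $h(y)=\min\{1,2-2y/\br\}$. Then
\[
(hA\eta^\psi)_t+(hAq^\psi)_x\ge h'A^2\rho(q^\psi-v\eta^\psi)-ChAq^\psi-A\rho W-D .
\]
By Theorem \ref{thm:bound}, $W\le C$ where $y\ge\br/2$ and $t\ge1$. So the first term on the right is at least $-CA^2\rho p/\br$. Hence $Q(x)=\int\zeta hAq^\psi dt$ satisfies $Q'\ge-CQ-\nu$, where $\nu\ge0$ is a measure of mass at most $C_\zeta\br$. Since $u$ is bounded and $h(\br)=0$, we have $Q(1-)=0$. Gronwall's inequality gives $Q\le C_\zeta\br$. On the remaining set $\{h<1\}$ we have $\rho W^3\le C(\rho v^2+p)$, and \eqref{Pi} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
It suffices to prove the energy bound in \eqref{main}. Indeed, we may then apply Theorem \ref{thm:bound} on $(\tau,T_0)$, after the scaling \eqref{scale} with $U=M(\tau)$. Using it for $2\tau<t<4\tau$ gives the second bound, with a larger $C$. If $|b|\le L$, the same holds after the change $x\to1-x$, which replaces $y/\br$ by $1-y/\br$. One of these two numbers is at least $1/2$, and the last assertion follows.

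\subsection{The scaling limit}
Put $e=\sqrt{E/\br}$. Since $E'\le\Gamma\sqrt{2\br E}$, the right continuous representative satisfies $e(t')\le e(t)+\Gamma(t'-t)$ for $t<t'$.

Suppose that the energy bound fails. Then there are solutions $u_k$, with the same $\gamma$ and $L$, for which the finite numbers
\[
\sup_t\frac{e_k(t)}{\br_k^\theta+\sqrt{\Gamma_k}+1/t}
\]
tend to infinity. Choose $t_k$ where the quotient is at least $1-1/k$ times its supremum, and rescale so that $e_k(t_k)=1$. Then $\br_k\to0$, $\Gamma_k\to0$, $t_k\to\infty$, and
\[
1-\Gamma_k(t_k-t)\le e_k(t)\le(1-1/k)^{-1}t_k/t\qquad(t<t_k).
\]
After a time shift and a further scaling by a factor tending to $1$, the solutions are defined on intervals $(-\tau_k,\tau_k)$ with $\tau_k\to\infty$, and there
\begin{equation}\label{seq}
\br_k\to0,\qquad\Gamma_k\to0,\qquad E_k\le\br_k,\qquad E_k/\br_k\to1\ \text{ uniformly}.
\end{equation}
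We show that this is impossible. We pass to subsequences freely, and often omit the index $k$ on $A$ and $u$.

Write $X=(x,t)$ and $\mathcal O=(0,2)\times\R$. Define measures $\mu_k$ on $\mathcal O\times\R$ by
\begin{equation}\label{mu}
\int\phi\,d\mu_k=\frac1{\br_k}\int A\rho\av{\phi(X,\xi)}dX .
\end{equation}
They have mass $2$ per unit time. By Lemma \ref{lem:flux}, for open $Y\subset(0,2)$ and $0\le\zeta\in C^1_c(\R)$,
\begin{equation}\label{cubic}
\int_{x\in Y}\zeta(t)|\xi|^3d\mu_k\le C_\zeta|Y| .
\end{equation}
We may assume that $\mu_k\to\mu$ vaguely. By the same lemma, we may also assume that
\begin{equation}\label{pi}
\br_k^{-2}A^2\rho p\,dX\to\pi\quad\text{vaguely on }\mathcal O,
\end{equation}
where $\pi$ is a Radon measure. The measure $\mu$ satisfies \eqref{cubic} and is invariant under the reflection $(x,\xi)\to(2-x,-\xi)$. By \eqref{cubic} and H\"older's inequality, no energy escapes to $|\xi|=\infty$ or to $x=0,2$. Hence \eqref{seq} gives
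\begin{equation}\label{energy}
\int\zeta(t)\xi^2d\mu=4\int\zeta\,dt\qquad(\zeta\in C_c(\R)).
\end{equation}

For $a>0$ we have $\rho c^2\le a^2\rho+\gamma a^{-1/\theta}\rho p$. So \eqref{pi} implies $\br_k^{-1}A\rho c^2\to0$ in $L^1_{\rm loc}(\mathcal O)$. By the Cauchy--Schwarz inequality, the same holds for $\br_k^{-1}A\rho c(1+|v|)$. By \eqref{D} and \eqref{seq}, $D_k/\br_k\to0$ locally. Thus, on $\Omega=\mathcal O$,
\begin{equation}\label{dilute}
\begin{gathered}
\mu_k\to\mu\ \text{ vaguely},\qquad\br_k^{-1}A\rho c\to0\ \text{ in }L^1_{\rm loc}(\Omega),\\
\br_k^{-1}\bigl|(A\eta^\psi)_t+(Aq^\psi)_x\bigr|\le\|\psi\|_{C^2}\,\mathcal R_k\qquad(\psi\in C_c^\infty(\R)),
\end{gathered}
\end{equation}
where the measures $\mathcal R_k\ge0$ tend to $0$ on compact sets.

Consider any sequence of bounded functions satisfying \eqref{dilute} on a convex open set $\Omega$. Since $|q^\psi-\eta^{\xi\psi}|\le C_\psi\rho c$, the limit solves $\mu_t+\xi\mu_x=0$. In the coordinates $(a,t,\xi)$ with $a=x-\xi t$, this says that $\mu$ does not depend on $t$. Hence there is a Radon measure $\Lambda$ on the set of lines $l(t)=a+\xi t$ meeting $\Omega$ such that
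\[
\int\phi\,d\mu=\iint\phi(l(t),t,\xi)\,dt\,d\Lambda(l).
\]
We write $l\cap l'$ for the crossing point of two lines with velocities $\xi\ne\xi'$. Double brackets denote the average over two independent variables $s,s'$, with $\xi=v+\sigma s$ and $\xi'=v+\sigma s'$. The following lemma is proved in Appendix A.

\begin{lemma}\label{lem:coll}
Assume \eqref{dilute}. Let $\varphi\in C_c^\infty(\Omega)$ and $\psi_1,\psi_2\in C_c^\infty(\R)$. Suppose that $\psi_1,\psi_2$ have disjoint supports, or that $\Lambda$ has no atoms. Then
\begin{multline*}
\lim_{k\to\infty}\frac\theta{\br_k^2}\int\varphi A^2\rho^2\aav{(\xi-\xi')\psi_1(\xi)\psi_2(\xi')}dX\\
=\iint_{\xi\ne\xi'}\sgn(\xi-\xi')\,\varphi(l\cap l')\psi_1(\xi)\psi_2(\xi')\,d\Lambda(l)d\Lambda(l').
\end{multline*}
\end{lemma}

\subsection{Decomposition into fans}
We return to $\Omega=\mathcal O$. Fix a finite measure $\Lambda_0\le\Lambda$ with the same null sets as $\xi^2\Lambda$. Let $l_{P,\xi}$ be the line through $P=(x_P,t_P)$ with velocity $\xi$.

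\begin{lemma}\label{lem:fan}
There is $0\le h\in L^1(\mathcal O\times\R,\,d\pi d\xi)$ such that $\Lambda_0$ is the image of $h\,d\pi d\xi$ under $(P,\xi)\mapsto l_{P,\xi}$.
\end{lemma}

\begin{proof}
Take $\varphi,\psi_1,\psi_2\ge0$ as in Lemma \ref{lem:coll}, with $\psi_1,\psi_2$ supported in disjoint compact intervals. Define a finite measure $\nu$ on $\mathcal O\times\R$ by
\[
\int\phi\,d\nu=\iint\phi(l\cap l',\xi)\,\varphi(l\cap l')\psi_1(\xi)\psi_2(\xi')\,d\Lambda(l)d\Lambda(l').
\]
By Lemma \ref{lem:coll} and the density of sums of products, for $\phi\in C_c(\mathcal O\times\R)$,
\[
\int\phi\,d\nu=\lim_{k\to\infty}\frac\theta{\br_k^2}\int\varphi A^2\rho^2\aav{|\xi-\xi'|\,\phi(X,\xi)\psi_1(\xi)\psi_2(\xi')}dX .
\]
The integrand vanishes unless $2\sigma$ is at least the distance between the two intervals. The density of $s$ is square integrable, since its exponent exceeds $-1/2$. So $\av{|\phi(X,\xi)|}\le C\sigma^{-1/2}\|\phi(X,\cdot)\|_{L^2}$. The integrand is therefore bounded by a constant times $\varphi A^2\rho p\,\|\phi(X,\cdot)\|_{L^2}$. By \eqref{pi}, $|\int\phi\,d\nu|$ is bounded by a constant times $\|\phi\|_{L^2(d\pi d\xi)}$. Thus $\nu\ll d\pi d\xi$.

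Let $\mathcal Z$ be a Borel set of lines whose preimage is $d\pi d\xi$-null. Then
\[
\int_{\mathcal Z}\psi_1(\xi)\Bigl(\int\varphi(l\cap l')\psi_2(\xi')\,d\Lambda(l')\Bigr)d\Lambda(l)=0 .
\]
Let $l_0\in\supp\Lambda$ have velocity $\xi_0\ne0$. Its mirror image also lies in $\supp\Lambda$ and crosses $l_0$ at a point of the wall $x=1$. Choose $\varphi$ positive at that point, $\psi_1(\xi_0)>0$ and $\psi_2(-\xi_0)>0$. The integrand is then positive for all $l$ near $l_0$. Countably many such neighbourhoods cover $\supp\Lambda\cap\{\xi\neq0\}$, so $\Lambda_0(\mathcal Z)=0$. The Radon--Nikodym theorem, applied to the image of a finite measure equivalent to $d\pi d\xi$, gives $h$.
\end{proof}

\subsection{Uniqueness of the velocity}
Write $\mu=dX\otimes g_X(d\xi)+\mu^s$, where the $X$-marginal of $\mu^s$ is singular with respect to Lebesgue measure.

\begin{lemma}\label{lem:mono}
For almost every $X\in\mathcal O$, the support of $g_X$ has at most one point.
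\end{lemma}

\begin{proof}
By symmetry we consider only $x<1$.

\emph{Step 1. Localization.} For $\phi\in C_c^\infty(0,1)$ with $0\le\phi\le1$, the functions $\br_k^{-1}\int\phi A\rho\,dx$ are uniformly Lipschitz in $t$. They converge locally uniformly, and the limit is at least $\int\phi(x)g_{(x,t)}(\R)\,dx$ for almost every $t$. We use a countable family of $\phi$ which exhausts each interval $(0,x_0)$. For almost every $X_0=(x_0,t_0)$ with $g_{X_0}\ne0$, we have $\int_0^{x_0}g_{(x,t_0)}(\R)dx>0$. It follows that $y_k/\br_k$ has a positive lower bound in a fixed neighbourhood of $X_0$ for large $k$. By Theorem \ref{thm:bound}, $W_k\le R$ there, for some $R$ independent of $k$.

By the differentiation theorem for measures, for almost every $X_0$ the image of $r^{-2}\mu$ under $X\mapsto(X-X_0)/r$ tends to $dX\otimes g_{X_0}$ as $r\to0$.

Fix $X_0$ with both properties, and suppose that $g=g_{X_0}$ is not concentrated at one point. Replace $u_k,A_k$ by their values at $X_0+r_kX$, where $r_k\to0$ sufficiently slowly. The new sequence satisfies \eqref{dilute} on the unit disc $\Omega$, with limit $dX\otimes g$. Moreover $W\le R$, the weights $A$ are bounded above and below, and
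\begin{equation}\label{local}
\rho_t+m_x=O(r_k\rho),\qquad m_t+(\rho v^2+p)_x=O(r_k\rho).
\end{equation}

\emph{Step 2. All collisions take place in one state.} The measure on lines is now $da\otimes g$, which has no atoms. The map $X\mapsto(x-\xi t,x-\xi't)$ has Jacobian $|\xi-\xi'|$. Take $0\le\varphi\in C_c^\infty(\Omega)$ with $\int\varphi=1$. Since all velocities lie in $[-R,R]$, Lemma \ref{lem:coll} gives, for every polynomial $\Phi(\xi,\xi')$,
\[
\frac\theta{\br_k^2}\int\varphi A^2\rho^2\sigma^2\aav{(s-s')^2\Phi}dX\to\iint(\xi-\xi')^2\Phi\,dg\,dg .
\]
Let $\Sigma_k$ be the image of $\theta\br_k^{-2}\varphi A^2\rho^2\sigma^2dX$ under $X\mapsto(v,\sigma)$. Taking $\Phi=1$, we see that its mass tends to a finite positive limit. Every limit point $\Sigma$ satisfies
\begin{equation}\label{Sigma}
\int\aav{(s-s')^2\Phi}d\Sigma=\iint(\xi-\xi')^2\Phi\,dg\,dg .
\end{equation}
This is an equality of compactly supported measures in $(\xi,\xi')$, so it holds for Borel $\Phi\ge0$.

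The indicator of the diagonal shows that $\Sigma(\{\sigma=0\})=0$. The left side is therefore an absolutely continuous measure. An atom $\xi_0$ of $g$ would make the right side charge $\{\xi_0\}\times\R$, so $g$ has no atoms. We may thus divide \eqref{Sigma} by $(\xi-\xi')^2$:
\[
\int\aav\Phi\sigma^{-2}d\Sigma=\iint\Phi\,dg\,dg .
\]
With $\Phi=\psi(\xi)\psi(\xi')$ and $\int\psi\,dg=0$, we find $\av\psi=0$ for $\Sigma$-almost every state. Polynomials $\psi$ of degree one and two show that $\Sigma$ is concentrated at a single state $(v_*,\sigma_*)$. Here $v_*$ and $\theta\sigma_*^2/\gamma>0$ are the mean and the variance of $g/g(\R)$. In particular this state does not depend on $\varphi$.

\emph{Step 3.} Put $n_k=\br_k^{-2/(\gamma+1)}\rho_k$ and $c_*=\theta\sigma_*$, and let $\Omega'$ be a smaller concentric disc. Since $\rho^2\sigma^2=\rho^{\gamma+1}/\theta^2$, Step 2 shows that $\|n_k\|_{L^{\gamma+1}(\Omega')}$ is bounded above and away from zero. It also shows that
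\[
n_k(|v_k-v_*|+|c_k-c_*|)\to0\quad\text{in }L^{\gamma+1}(\Omega').
\]
By \eqref{local}, both
\[
\partial_tn_k+v_*\partial_xn_k\qquad\text{and}\qquad v_*\partial_tn_k+(v_*^2+c_*^2/\gamma)\partial_xn_k
\]
tend to zero in $W^{-1,\gamma+1}(\Omega')$. Since $c_*>0$, so does $\nabla n_k$.

On the other hand, $\|n_k\|_{L^1(\Omega')}=O(\br_k^{1-2/(\gamma+1)})\to0$. So $n_k\to0$ weakly in $L^{\gamma+1}$, and hence strongly in $W^{-1,\gamma+1}$. Ne\v cas's inequality \cite{N},
\[
\|n\|_{L^r}\le C(\|n\|_{W^{-1,r}}+\|\nabla n\|_{W^{-1,r}})\qquad(1<r<\infty),
\]
gives $n_k\to0$ in $L^{\gamma+1}(\Omega')$. This is a contradiction.
\end{proof}

\subsection{The balance of energy at $x=0$}
Let $t_l(x)$ be the time at which a line with $\xi\ne0$ passes $x$. Let $\mathcal N_\pm(x)$ and $\mathcal Q_\pm(x)$ be the images under $l\mapsto t_l(x)$ of the restrictions of $\Lambda_0$ and of $\xi^2\Lambda$ to $\{\pm\xi>0\}$. These are measures on the time axis, and $\mathcal Q_\pm(x)\ll\mathcal N_\pm(x)$.

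By Lemma \ref{lem:fan}, $\mathcal N_\pm(x)$ is the integral, with respect to $d\pi(P)$, of the image of $h(P,\xi)1_{\pm\xi>0}\,d\xi$ under
\[
\xi\mapsto t_P+(x-x_P)/\xi .
\]
For $x\ne x_P$ this image is absolutely continuous. It depends continuously on $x\neq x_P$ in total variation, since dilations act continuously on $L^1(\R)$. It follows that $\mathcal N_\pm(x)$ is absolutely continuous for all but countably many $x$. Since $x_P>0$ for all $P\in\mathcal O$, dominated convergence also gives
\begin{equation}\label{TV}
\mathcal N_\pm(x)\to\mathcal N_\pm(0)\quad\text{in total variation as }x\to0 .
\end{equation}

The measure $dx\otimes\mathcal N_\pm(x)$ on $\mathcal O$ is thus absolutely continuous. Since $dx=|\xi|dt$ on each line, it is dominated by the $X$-marginal of $|\xi|1_{\pm\xi>0}\,\mu$. So it is concentrated on $\{X:g_X(\{\pm\xi>0\})>0\}$. By Lemma \ref{lem:mono}, these two sets are disjoint up to a null set. Hence $\mathcal N_+(x)$ and $\mathcal N_-(x)$ are mutually singular for almost every $x$. By \eqref{TV}, the same holds at $x=0$. Therefore
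\begin{equation}\label{perp}
\mathcal Q_+(0)\perp\mathcal Q_-(0).
\end{equation}

For $\zeta\ge0$, \eqref{cubic} gives $\int_0^a\int\zeta\,d\mathcal Q_\pm(x)\,dx\le C_\zeta a$. Letting $a\to0$, we see from Fatou's lemma that $\mathcal Q_\pm(0)$ are locally finite. Now apply \eqref{energy} to $\zeta'$, where $\zeta\in C_c^1(\R)$, and use the reflection symmetry:
\[
0=\int\xi|\xi|\bigl\{\zeta(t_l(2))-\zeta(t_l(0))\bigr\}d\Lambda=2\int\zeta\,d\mathcal Q_-(0)-2\int\zeta\,d\mathcal Q_+(0).
\]
Thus $\mathcal Q_+(0)=\mathcal Q_-(0)$, and by \eqref{perp} both vanish. This means $\xi^2\Lambda=0$, which contradicts \eqref{energy}. Theorem \ref{thm:main} is proved. \qed

\section{Proof of Theorem \ref{thm:periodic}}
\subsection{Regular cross sections}
Let $A$ be regular. Apply Proposition \ref{pro:approx} and Theorem \ref{thm:main} with $\max\{L,\|b\|_{L^\infty}\}$ in place of $L$. By periodicity we may let $t\to\infty$ in $M(t)$. We obtain a bound for $W$ which does not depend on $R$. For large $R$ we therefore have $W\le R/2$, so that $F_R=F$. This gives a periodic bounded solution of the original problem. Theorem \ref{thm:main}, now applied with the original $L$, gives \eqref{per} and the last assertion of Theorem \ref{thm:periodic}.

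\subsection{General cross sections and the ball}
The functions $A_k(x)=A(\max\{x,1/k\})$ are regular and satisfy \eqref{A} with the same $L$. Let $u_k$ be the periodic solutions just constructed. They satisfy \eqref{per} with the same $M$. By \eqref{scale}, \eqref{D} and Lemma \ref{lem:flux}, the measures $D_k$ have uniformly bounded mass per period, and
\begin{equation}\label{unif}
\sup_k\int_0^T\!\!\int_0^1A_k\rho_kW_k^3\,dxdt<\infty .
\end{equation}

\emph{Step 1. Convergence.} By the energy bound, the functions $y_k$ are uniformly H\"older continuous in $x$, and $\partial_ty_k$ is bounded in $L^\infty_tL^1_x$. So they are equicontinuous, and a subsequence converges uniformly to a function $y$. Near each point of $\{y>0,\ 0<x<1\}$, the functions $W_k$ are uniformly bounded by \eqref{per}, and $A_k=A$ for large $k$. By \eqref{D} and Theorem \ref{thm:cc}, a subsequence of $u_k$ converges almost everywhere on this set. On $\{y=0\}$ we have $A_k\rho_k=\partial_xy_k\to0$ in $L^1$, so we may assume that $\rho_k\to0$ almost everywhere there. Let $u$ be the limit, with $u=0$ on $\{y=0\}$.

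For continuous $\Phi$ with $|\Phi|\le C(1+W^2)$, we have
\begin{equation}\label{conv}
A_k\rho_k\Phi(v_k,\sigma_k)\to A\rho\,\Phi(v,\sigma)\quad\text{in }L^1((0,1)\times(0,T)).
\end{equation}
This follows from dominated convergence when $\Phi$ has compact support, and then from \eqref{unif} in general. So $u$ is $T$-periodic, has enclosed mass $y$ and satisfies \eqref{per}. By Fatou's lemma, $A\rho W^3$ is integrable over a period.

\emph{Step 2. The equations.} If $\varphi$ is Lipschitz and vanishes at $x=0$, then $b_k\varphi$ is bounded by \eqref{A} and converges almost everywhere. Hence \eqref{conv} gives Definition \ref{def:sol} (i). It also gives (iii) when $\psi''$ has compact support. For general $\psi$, let $\psi_N''=\chi(\xi/N)\psi''$, with $\psi_N=\psi$ near $0$. Letting $N\to\infty$, we obtain (iii) by dominated convergence.

To prove (ii), take $\psi=\psi_*$ in this construction. Both $\psi_N$ and $\psi_*-\psi_N$ are even and convex. Suppose first that $\varphi\ge0$ equals $\varphi_0(t):=\varphi(0,t)$ for $x$ near $0$. For the solution $u_k$,
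\[
\mathcal D_{\psi_*}(\varphi_0)+\mathcal D_{\psi_N}(\varphi-\varphi_0)=\mathcal D_{\psi_*-\psi_N}(\varphi_0)+\mathcal D_{\psi_N}(\varphi)\ge0 .
\]
The left side contains no cubic term and no term singular at $x=0$. So it passes to the limit by \eqref{conv}. Letting $N\to\infty$ gives $\mathcal D_{\psi_*}(\varphi)\ge0$ for $u$. For general $\varphi\ge0$, we apply this to $\varphi(\max\{x,a\},t)$ and let $a\to0$, using $Aq_*\in L^1$. This completes the proof. \qed

\section{Open problem}
We do not know whether the solution in the ball is bounded. Converging shock waves can produce unbounded states at the centre \cite{G}, and \eqref{per} does not exclude this. We also prove nothing about the uniqueness or the stability of periodic solutions.

The isothermal case $\gamma=1$ is not covered, since the scaling \eqref{scale} is lost. The periodic boundary condition, a question raised in \cite{T2}, is not covered either. Without a wall the force can accelerate the gas as a whole, and Theorem \ref{thm:main} fails.

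\appendix
\section{Proof of Lemma \ref{lem:coll}}
We use an interaction functional of the kind found in \cite{B,GP}. Put $\varphi_1=\varphi$, and take $\varphi_2\in C_c^\infty(\Omega)$ equal to $1$ on $\supp\varphi$. For $i=1,2$ set
\[
n_i=\frac{A\varphi_i\eta^{\psi_i}}{\br_k},\qquad j_i=\frac{A\varphi_iq^{\psi_i}}{\br_k},\qquad r_i=\frac{A\rho}{\br_k}\av{(\partial_t\varphi_i+\xi\partial_x\varphi_i)\psi_i(\xi)} .
\]
By \eqref{dilute}, $r_i$ is bounded in $L^1(\R^2)$ and
\begin{equation}\label{bal}
\partial_tn_i+\partial_xj_i=r_i+o(1)\quad\text{in total variation}.
\end{equation}
Hence $t\mapsto\int n_i\,dx$ is bounded in $BV(\R)$. This holds for any choice of the smooth functions $\varphi_i,\psi_i$. So the time slices $\mu_{k,t}$ are bounded on compact sets, uniformly in $k$ and in almost every $t$. Along a subsequence they converge vaguely, for almost every $t$, to the image $\mu_t$ of $\Lambda$ under $l\mapsto(l(t),\xi)$.

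Mollify \eqref{bal}, differentiate $\iint_{x<x'}n_1(x,t)n_2(x',t)\,dxdx'$ in time, and integrate over $t\in\R$. For fixed $k$, the functions $n_i,j_i,r_i$ are bounded, so we can remove the mollification. Since $n_i$ is bounded in $L^\infty_tL^1_x$ uniformly in $k$, we get
\begin{equation}\label{inter}
\int(j_1n_2-j_2n_1)\,dX=\int\!\!\iint_{x<x'}\bigl\{r_1(x)n_2(x')+n_1(x)r_2(x')\bigr\}dxdx'dt+o(1).
\end{equation}
Because $c(s-s')=\theta(\xi-\xi')$, the left side is the quantity in the lemma.

For fixed $t$, the inner integral on the right is the integral over $\{x<x'\}$ of a continuous compactly supported function against $\mu_{k,t}\otimes\mu_{k,t}$. Two distinct lines meet at most once. By hypothesis, the pairs $l=l'$ carry no weight. Hence, for all but countably many $t$, the boundary $\{x=x'\}$ does not contribute, and the inner integral converges. By dominated convergence, the right side of \eqref{inter} tends to
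\[
\iint\psi_1(\xi)\psi_2(\xi')\int_{\{l(t)<l'(t)\}}\frac d{dt}\bigl\{\varphi_1(l(t),t)\varphi_2(l'(t),t)\bigr\}dt\,d\Lambda(l)d\Lambda(l').
\]
The time integral is $\sgn(\xi-\xi')\varphi(l\cap l')$ if $\xi\neq\xi'$, and $0$ otherwise. The limit does not depend on the subsequence, so the lemma follows. \qed

\section{Optimality of the energy bound}
We prove Remark \ref{rem:sharp}. H\"older's inequality gives $E\ge\br^\gamma/C$. By \eqref{scale}, it remains to find a force with $\Gamma=1$ for which $e:=\esssup\sqrt{E/\br}\ge1/C$.

Let $F$ have period $1$, with $F=1$ for $0<t<\frac12$ and $F=-1$ for $\frac12<t<1$. Take smooth $\zeta_1,\zeta_2\ge0$ of integral one, supported in these two intervals. For $a>0$ put
\[
\phi_1=\min\{x/a,1-x\},\qquad\phi_2=-\min\{x,(1-x)/a\}.
\]
Then $\phi_i'\ge-1$, and $A'\phi_i\ge-LA$ by \eqref{A}. Testing the momentum equation with $\zeta_i\phi_i$ gives $\iint\zeta_i\phi_iA\rho F\le C\br(e+e^2)$. Let $\bar x(t)=\br^{-1}\int_0^1xA\rho\,dx$. As $a\to0$ we obtain
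\[
\int\zeta_1(1-\bar x)\,dt+\int\zeta_2\bar x\,dt\le C(e+e^2).
\]
The mass equation gives $|\bar x'|\le\sqrt2e$, so the left side is at least $1-\sqrt2e$. Hence $e\ge1/C$. \qed

\begin{thebibliography}{99}
\bibitem{Ar} Aronson, D.G.: Non-negative solutions of linear parabolic equations. Ann. Scuola Norm. Sup. Pisa (3) 22, 607--694 (1968).
\bibitem{B} Bony, J.-M.: Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace. Journ\'ees \'Equations aux d\'eriv\'ees partielles (1987).
\bibitem{CG} Chen, G.-Q., Glimm, J.: Global solutions to the compressible Euler equations with geometrical structure. Comm. Math. Phys. 180, 153--193 (1996).
\bibitem{CP} Chen, G.-Q., Perepelitsa, M.: Vanishing viscosity solutions of the compressible Euler equations with spherical symmetry and large initial data. Comm. Math. Phys. 338, 771--800 (2015).
\bibitem{D} DiPerna, R.J.: Convergence of the viscosity method for isentropic gas dynamics. Comm. Math. Phys. 91, 1--30 (1983).
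\bibitem{GP} Golse, F., Perthame, B.: Optimal regularizing effect for scalar conservation laws. Rev. Mat. Iberoam. 29, 1477--1504 (2013).
\bibitem{G} Guderley, G.: Starke kugelige und zylindrische Verdichtungsst\"osse in der N\"ahe des Kugelmittelpunktes bzw. der Zylinderachse. Luftfahrtforschung 19, 302--312 (1942).
\bibitem{LW} LeFloch, P.G., Westdickenberg, M.: Finite energy solutions to the isentropic Euler equations with geometric effects. J. Math. Pures Appl. 88, 389--429 (2007).
\bibitem{LPS} Lions, P.-L., Perthame, B., Souganidis, P.E.: Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates. Comm. Pure Appl. Math. 49, 599--638 (1996).
\bibitem{LPT} Lions, P.-L., Perthame, B., Tadmor, E.: Kinetic formulation of the isentropic gas dynamics and $p$-systems. Comm. Math. Phys. 163, 415--431 (1994).
\bibitem{LST} Lu, Y.-G., Sawada, O., Tsuge, N.: Existence of a global attractor for the compressible Euler equation in a bounded interval. arXiv:2306.01659.
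\bibitem{MN} Matsumura, A., Nishida, T.: Periodic solutions of a viscous gas equation. In: Recent Topics in Nonlinear PDE IV, North-Holland Math. Stud. 160, 49--82 (1989).
\bibitem{M} Murat, F.: L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$. J. Math. Pures Appl. 60, 309--322 (1981).
\bibitem{N} Ne\v cas, J.: Sur les normes \'equivalentes dans $W_p^{(k)}(\Omega)$ et sur la coercitivit\'e des formes formellement positives. In: \'Equations aux d\'eriv\'ees partielles, Presses de l'Universit\'e de Montr\'eal, 102--128 (1966).
\bibitem{QWYZ} Qu, P., Wang, J., Yu, H., Zhang, X.: On the well-posedness of periodic strong transonic shocks in divergent nozzles. arXiv:2608.27852.
\bibitem{S} Schrecker, M.R.I.: Spherically symmetric solutions of the multi-dimensional, compressible, isentropic Euler equations. arXiv:1901.09736.
\bibitem{Ta} Takeno, S.: Time-periodic solutions for a scalar conservation law. Nonlinear Anal. 45, 1039--1060 (2001).
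\bibitem{T1} Tsuge, N.: Existence of a time periodic solution for the compressible Euler equation with a time periodic outer force. arXiv:1908.03120.
\bibitem{T2} Tsuge, N.: Existence of a time periodic solution for the compressible Euler equation with a time periodic outer force in a bounded interval. arXiv:2103.11450.
\bibitem{T3} Tsuge, N.: Decay of solutions of isentropic gas dynamics for large data. arXiv:2301.01022.
\bibitem{YZ} Yu, H., Zhang, Z.: Subsonic time-periodic solutions to radially symmetric spiral flows in an annulus. arXiv:2607.18701.
\bibitem{ZQY} Zhang, X., Qu, P., Yu, H.: Time-periodic transonic shock solution in divergent nozzles. arXiv:2501.15212.
\end{thebibliography}

\end{document}
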